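\documentclass{amsart}

\usepackage{amsmath, amssymb, mathrsfs}

\numberwithin{equation}{section}

\begin{document}

\title[Euler products and Rankin-Selberg factors]{Euler products with a functional equation\\ and Rankin-Selberg factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a product of general linear groups in characteristic $p$, we classify the continuous systems of $\gamma$-factors that occur in the functional equation of an Euler product with local roots of size at most $q_v^{\theta}$, $\theta<1/4$. The Euler factors are not prescribed, and multiplicativity is not assumed. Every such system comes from virtual representations of the dual group, up to shifts and a value of the central character. The exponent $1/4$ is optimal. For ${\rm GL}_m\times{\rm GL}_n$ we obtain a characterization of Rankin-Selberg products, up to $2(p-1)^2$ explicit normalizations, in which no local factor is specified.
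\end{abstract}

\maketitle

\section{Introduction}

Over local fields of characteristic $p$, Henniart and Lomel\'i \cite[Theorem~2.2]{HL} characterized the Rankin-Selberg $\gamma$-factors of \cite{JPSS} by seven properties. Among them are compatibility with Tate's thesis, multiplicativity, and the functional equation of the partial Rankin-Selberg $L$-function. This kind of statement goes back to Shahidi \cite{Sh} in characteristic zero. It has since been extended to Langlands-Shahidi factors over function fields \cite{Lo1,GaL,Lo2}, and Genestier and V.~Lafforgue \cite{GeL} treat arbitrary reductive groups and representations of their $L$-groups. In all these works multiplicativity is an axiom, and the unramified Euler factors are prescribed by a representation of the $L$-group given in advance.

Here we remove both assumptions. We fix one group $G$, a product of general linear groups, and ask only that the $\gamma$-factors appear in the functional equation of \emph{some} Euler product. Its factors satisfy a growth condition and vary smoothly with the Satake parameter. No relation is imposed between the factors attached to different residue fields. Theorem~\ref{class} lists all the solutions, and the representation of the dual group is part of its conclusion. Theorem~\ref{RS} then singles out the Rankin-Selberg product by its degree, its behavior under twists, and the absence of poles on the critical line.

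The proof has two steps. We first determine the Euler factors, by showing that a certain determinant built from unramified coverings of curves must vanish. The closest earlier results are those of Estermann \cite{Es} and Kurokawa \cite{Ku}, who decide the meromorphy of an Euler product defined by one polynomial whose coefficients are integers or virtual characters. In our setting, both the integrality and the uniformity in the place have to be proved. We then determine the ramified factors by a local-global theorem (Theorem~\ref{lg}). It uses Poincar\'e series as in \cite{He,HL,GaL}, weak containment as in \cite{BLS}, and an auxiliary cuspidal component of large formal degree as in \cite{KST}. See also Beuzart-Plessis' appendix to \cite{GHS}. Unlike \cite{HL}, we make free use of the work of L.~Lafforgue.

\section{A classification theorem}

\subsection{Notation}\label{notation} Fix a prime $p$ and let $G={\rm GL}_{n_1}\times\cdots\times{\rm GL}_{n_t}$, with center $Z$ and rank $l=\sum n_i$. Let $\mathbb{T}$ be the group of unitary diagonal matrices in the complex dual group $\widehat G$, and $W$ the Weyl group.

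Let $\mathscr{T}(p)$ be the class of triples $(F,\pi,\psi)$, where $F$ is a local field of characteristic $p$, $\pi=\pi_1\otimes\cdots\otimes\pi_t$ is an irreducible tempered representation of $G(F)$, and $\psi$ is a non-trivial character of $F$. The residue field of $F$ has $q_F=p^f$ elements. We write $\omega_\pi$ for the central character of $\pi$, $\phi_\pi$ for its Langlands parameter \cite{LRS}, and $c(\pi)\in\mathbb{T}/W$ for its Satake parameter when it is unramified. Let $n(\psi)$ be the largest integer $n$ such that $\psi$ is trivial on $\mathfrak{p}_F^{-n}$. We call $\psi$ unramified if $n(\psi)=0$.

The tempered representations of $G(F)$ are the representations induced from discrete series of Levi subgroups; these are irreducible and generic \cite{Ze}. Twisting the inducing data by unitary unramified characters gives the tempered dual a topology, in which each component is a quotient of a compact torus by a finite group.

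Discrete series and cuspidal automorphic representations are always unitary. We fix a prime $\ell\neq p$ and an isomorphism $\overline{\mathbb{Q}}_\ell\simeq\mathbb{C}$. Let $K$ be a global function field. By \cite[VI.9, VI.10, VII.5]{Laf}, the local components of cuspidal representations of ${\rm GL}_n(\mathbb{A}_K)$ are tempered. Moreover, the cuspidal representations with central character of finite order correspond to the irreducible, almost everywhere unramified, $n$-dimensional $\ell$-adic Galois representations with determinant of finite order. This bijection is compatible with the local correspondence at every place. The degree $\deg v$ of a place is always taken over $\mathbb{F}_p$.

\subsection{Euler data}\label{data} An \emph{Euler datum} $E$ is a family of rational functions $E_f(c,X)\in\mathbb{C}(X)$, for $f\geq1$ and $c\in\mathbb{T}/W$, subject to two conditions:
\begin{itemize}
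\item[(a)] there are constants $D$ and $0\leq\theta<1/4$ such that each $E_f(c,X)$ is a product of at most $D$ factors $(1-xX)^{\pm1}$ with $|x|\leq p^{f\theta}$;
\item[(b)] the Taylor coefficients of $E_f(c,X)$ at $X=0$ are $C^1$ functions of $c\in\mathbb{T}$.
\end{itemize}
If $\Pi$ is a cuspidal automorphic representation of $G(\mathbb{A}_K)$, unramified outside a finite set $S$, we put
\begin{equation*}
L^S(s,\Pi,E)=\prod_{v\notin S}E_{\deg v}\bigl(c(\Pi_v),q_v^{-s}\bigr).
\end{equation*}
The product converges absolutely for $\Re(s)>1+\theta$.

\subsection{Langlands' factors} Let $R=(r_\beta)_{\beta\in\mathbb{C}^\times}$ be a family of virtual algebraic representations of $\widehat G$, almost all zero. We call $R$ \emph{admissible} if $r_\beta=r_{1/\beta}$ for all $\beta$, and $r_\beta=0$ for $|\beta|\geq p^{1/4}$. For such an $R$, write $\beta=p^{-s_\beta}$ and set
\begin{align*}
E_{R,f}(c,X)&=\prod_\beta\det\bigl(1-\beta^f r_\beta(c)X\bigr)^{-1},\\
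\gamma_R(s,\pi,\psi)&=(-1)^{f\,n(\psi)\dim r_{-1}}\prod_\beta\gamma(s+s_\beta,r_\beta\circ\phi_\pi,\psi).
\end{align*}
On the right are the factors of Deligne and Langlands \cite{D1}, extended multiplicatively to virtual representations. Suppose that $t=2$, that $r_1$ is the tensor product of the standard representations, and that the other $r_\beta$ vanish. Then $\gamma_R$ is the Rankin-Selberg factor $\gamma^{\rm RS}(s,\pi_1\times\pi_2,\psi)$, by \cite{LRS}.

\subsection{Theorem}\label{class} \emph{Let $\gamma$ be a rule which attaches to each $(F,\pi,\psi)\in\mathscr{T}(p)$ an element $\gamma(s,\pi,\psi)$ of $\mathbb{C}(q_F^{-s})^\times$. Consider the following properties.}
\begin{itemize}
\item[(i)] (Naturality). \emph{The factor depends only on the isomorphism class of $(F,\pi,\psi)$.}
\item[(ii)] (Dependence on $\psi$). \emph{There exist integers $k_1,\dots,k_t,N$ such that, for all triples and all $a\in F^\times$, with $\psi^a(x)=\psi(ax)$,}
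\begin{equation*}
\gamma(s,\pi,\psi^a)=\prod_i\omega_{\pi_i}(a)^{k_i}\,|a|_F^{N(s-\frac12)}\,\gamma(s,\pi,\psi).
\end{equation*}
\item[(iii)] (Existence of a functional equation). \emph{There exists an Euler datum $E$ with the following property. Let $K$ be a global field of characteristic $p$, $\Psi$ a non-trivial character of $K\backslash\mathbb{A}_K$, and $\Pi$ a cuspidal automorphic representation of $G(\mathbb{A}_K)$. If $\Pi$ and $\Psi$ are unramified outside the finite set $S$, then $L^S(s,\Pi,E)$ continues meromorphically to $\mathbb{C}$ and}
\begin{equation*}
L^S(s,\Pi,E)=\prod_{v\in S}\gamma(s,\Pi_v,\Psi_v)\,L^S(1-s,\widetilde\Pi,E).
\end{equation*}
\item[(iv)] (Continuity). \emph{If $\pi_j\to\pi$ in the tempered dual of $G(F)$, then $\gamma(s,\pi_j,\psi)\to\gamma(s,\pi,\psi)$ for all $s$ outside a countable set.}
\end{itemize}
\emph{The rules satisfying {\rm(i)--(iv)} are exactly the rules}
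\begin{equation}\label{main}
\gamma(s,\pi,\psi)=\omega_\pi(z)\,\gamma_R(s,\pi,\psi),
\end{equation}
\emph{with $R$ admissible and $z\in Z(\mathbb{F}_p)$. The pair $(R,z)$ is determined by $\gamma$.}

\emph{If only {\rm(i)--(iii)} are assumed, there is still a pair $(R,z)$ such that $E=E_R$ and \eqref{main} holds for all discrete series $\pi$ with central character of finite order.}

\medskip

The proof occupies \S\S~3--5. We first settle its easy part and state the consequences.

\subsection{} The rules \eqref{main} have the four properties. Property (i) is clear. For (ii), recall that $\gamma(s,V,\psi^a)=\det V(a)\,|a|_F^{(s-1/2)\dim V}\gamma(s,V,\psi)$. Since $r_\beta=r_{1/\beta}$, the shifts $s_\beta$ contribute $(-1)^{f\,{\rm val}(a)\dim r_{-1}}$, which the sign in $\gamma_R$ cancels.

Property (iii) holds with $E=E_R$, by \cite{Laf}, Grothendieck's functional equation and the product formula for $\varepsilon$-factors \cite{Lau}. Indeed $\prod_v\omega_{\Pi_v}(z)=1$, and the signs have product $1$ because a canonical divisor has even degree. For (iv), note that along a component of the tempered dual, $r_\beta\circ\phi_\pi$ is a virtual sum of fixed representations twisted by continuously varying unramified characters.

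When $\pi$ and $\psi$ are unramified, \eqref{main} equals $E_{R,f}(c(\pi)^{-1},q_F^{s-1})/E_{R,f}(c(\pi),q_F^{-s})$. The zeros and poles of the numerator have $\Re(s)>3/4$, and those of the denominator have $\Re(s)<1/4$. So $\gamma$ determines $E_R$, hence $R$, and then $z$.

\subsection{Corollary} \emph{Let $G={\rm GL}_m\times{\rm GL}_n$. Suppose that $\gamma$ satisfies {\rm(i)} and {\rm(ii)}, and the functional equation of the partial Rankin-Selberg $L$-functions. Then there are $z_1,z_2\in\mathbb{F}_p^\times$ such that}
\begin{equation*}
\gamma(s,\pi_1\otimes\pi_2,\psi)=\omega_{\pi_1}(z_1)\,\omega_{\pi_2}(z_2)\,\gamma^{\rm RS}(s,\pi_1\times\pi_2,\psi)
\end{equation*}
\emph{for all discrete series with central characters of finite order. Under {\rm(iv)}, this holds for all tempered pairs.}

\medskip

This is the case of the theorem in which $E$ is known. It implies \cite[Theorem~2.2]{HL}, with the twisting property there read in each variable. Indeed, twisting and multiplicativity give (iv). The values on principal series, fixed by Tate's thesis, give $z_1=z_2=1$. Multiplicativity for Langlands quotients then takes care of non-tempered representations.

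The next result characterizes the same factors without any explicit formula. It is proved in \S~6.

\subsection{Theorem}\label{RS} \emph{Let $G={\rm GL}_m\times{\rm GL}_n$. Exactly $2(p-1)^2$ rules satisfy {\rm(i)--(iv)} with an Euler datum having the following properties.}
\begin{itemize}
\item[(v)] (Twists). \emph{For $|\zeta|=1$,}
\begin{equation*}
E_f((\zeta c_1,c_2),X)=E_f((c_1,\zeta c_2),X)=E_f((c_1,c_2),\zeta X).
\end{equation*}
\item[(vi)] (Degree). \emph{Each $E_f(c,X)^{-1}$ is a polynomial of degree at most $mn$, and $E$ is not identically $1$.}
\item[(vii)] (Poles). \emph{The functions $L^S(s,\Pi,E)$ have no poles on the line $\Re(s)=1/2$.}
\end{itemize}
\emph{They are the products of $\omega_{\pi_1}(z_1)\omega_{\pi_2}(z_2)$, for $z_1,z_2\in\mathbb{F}_p^\times$, with one of}
\begin{equation*}
\gamma^{\rm RS}(s,\pi_1\times\pi_2,\psi),\qquad(-1)^{mnf\,n(\psi)}\,\gamma^{\rm RS}(s+s_{-1},\pi_1\times\pi_2,\psi).
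\end{equation*}

\subsection{Remark} Both theorems fail if $\theta=1/4$ is allowed. Let $G={\rm GL}_2\times{\rm GL}_2$ and consider the Tate factor $\gamma(2s-\frac12,\omega_{\pi_1}\omega_{\pi_2},\psi)$. It satisfies (i)--(vii) with
\begin{equation*}
E_f(c,X)=\bigl(1-p^{f/2}\det c_1\det c_2\,X^2\bigr)^{-1},
\end{equation*}
whose roots $x$ have size $p^{f/4}$. This violates \eqref{adams} below, so it is not of the form $E_R$ for any family $R$. The trivial character gives a similar counterexample to Theorem~\ref{class} for every $G$.

Property (vii) is needed: for ${\rm GL}_2\times{\rm GL}_1$, the virtual representation $({\rm Sym}^3\otimes\det^{-1}-\,{\rm std})\boxtimes{\rm std}$ satisfies (i)--(vi). Property (iv) is needed to reach all tempered $\pi$ when some $n_i>1$, because only countably many Satake parameters occur globally, up to the center of $\widehat G$.

We do not classify the solutions with $\theta\geq1/4$, and we do not treat number fields.

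\section{Proof of Theorem~\ref{class}: the Euler factors}

\subsection{} Assume (i)--(iii), and write $\log E_f(c,X)=\sum_{k\geq1}a_{f,k}(c)X^k/k$. By \S~\ref{data} we have $|a_{f,k}|\leq Dp^{\theta fk}$. The main point is to prove
\begin{equation}\label{adams}
a_{f,k}(c)=a_{fk,1}(c^k)\qquad(f,k\geq1,\ c\in\mathbb{T}).
\end{equation}

By an \emph{exponential sum} we mean a function $d\mapsto\sum_jb_j\alpha_j^d$ on $\mathbb{Z}$, with finitely many distinct $\alpha_j\in\mathbb{C}^\times$ and all $b_j\neq0$. It is determined by its values at large $d$. If it tends to $0$ as $d\to+\infty$, then all $|\alpha_j|<1$. Hence it vanishes if it tends to $0$ in both directions.

Fix $M\geq2$ and let $\Gamma=\prod_i(\mu_M^{n_i}\rtimes\mathbb{Z}/n_i)\subset\widehat G$, where $\mathbb{Z}/n_i$ permutes the coordinates cyclically. The $i$-th factor is irreducible on $\mathbb{C}^{n_i}$, and $\Gamma$ contains the $M$-torsion of $\mathbb{T}$. Each element of $\Gamma$ is conjugate in $\widehat G$ to an element of $\mathbb{T}$, so the $a_{f,k}$ define class functions on $\Gamma$.

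A \emph{$\Gamma$-curve} is a pair $Y=(K,\rho)$, where $K$ is a global field of characteristic $p$ and $\rho$ is an everywhere unramified surjection of its absolute Galois group onto $\Gamma$, whose splitting field has field of constants $\mathbb{F}_p$. We write $g_v\in\Gamma$ for a Frobenius element at $v$.

\subsection{Lemma}\label{supply} \emph{Let $d\geq1$. There is a $\Gamma$-curve $Y_0$ with no place of degree $\leq d$. For $e\leq d$ and $g\in\Gamma$, there is a $\Gamma$-curve $Y_{e,g}$ which has places of degree $\leq d$, all of them of degree $e$ and with $g_v$ conjugate to $g$.}

\medskip

\noindent\emph{Proof.} Let $K_0=\mathbb{F}_p(T)$. Given finitely many places of $K_0$, there is a homomorphism $\rho_0$ from its Galois group to $\Gamma$ which is unramified there with prescribed Frobenius classes. It is enough to see this for one factor of $\Gamma$. The Grunwald-Wang theorem has no special case for function fields \cite[Ch.~X]{AT}. It gives a cyclic extension $K_1/K_0$ of degree $n_i$ with the prescribed images in $\mathbb{Z}/n_i$. By Shapiro's lemma, the lifts to $\mu_M^{n_i}\rtimes\mathbb{Z}/n_i$ correspond, globally and locally, to Galois characters over $K_1$ with values in $\mu_M$. A second application of the theorem gives the required lift.

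Prescribe $g$ at a place $v_0$ of degree $e$. On a finite set $A$ of places of degree $>d$, prescribe every conjugacy class of $\Gamma$, with the identity occurring at two places of coprime degrees. Let $\Sigma$ be the non-empty set of places $v\neq v_0$ which have degree $\leq d$ or at which $\rho_0$ ramifies. For $v\in\Sigma$, choose a finite separable field extension $F_v/K_{0,v}$, of residue degree $>d$, over which $\rho_0$ is trivial. After enlarging them, the $F_v$ all have the same degree.

By weak approximation and Krasner's lemma, there is a separable extension $K/K_0$ with $K\otimes K_{0,v}\simeq F_v$ for $v\in\Sigma$, and totally split at $v_0$ and at $A$. The restriction $\rho$ of $\rho_0$ to $K$ is everywhere unramified. Its image meets every conjugacy class, so it is $\Gamma$. Its splitting field has two places of coprime degrees, so the field of constants is $\mathbb{F}_p$. The places of $K$ of degree $\leq d$ are those above $v_0$. This gives $Y_{e,g}$, and the same construction without $v_0$ gives $Y_0$. \qed

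\subsection{}\label{unram} Let $Y$ be a $\Gamma$-curve. By \cite{Laf} there is an everywhere unramified cuspidal representation $\Pi=\Pi(Y)$ with Satake parameters $g_v$. Given $v$, choose $\Psi$ unramified at $v$, and compare (iii) for a set $S\not\ni v$ and for $S\cup\{v\}$. We find
\begin{equation*}
\gamma(s,\Pi_v,\Psi_v)=E_{\deg v}(g_v^{-1},q_v^{s-1})/E_{\deg v}(g_v,q_v^{-s}).
\end{equation*}
By (ii), the same holds for any additive character, up to a monomial in $X=p^{-s}$. So the complete Euler product $L(s,\Pi,E)$ equals a monomial times $L(1-s,\widetilde\Pi,E)$.

As a function of $X$, this product is meromorphic on $\mathbb{C}$ and equal to $1$ at $0$. By the functional equation it is meromorphic at $\infty$. It is therefore a finite product $\prod_\alpha(1-\alpha X)^{-m(\alpha)}$. Define the exponential sum
\begin{equation*}
\nu_d(Y)=p^{-d/2}\sum_\alpha m(\alpha)\alpha^d\qquad(d\in\mathbb{Z}).
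\end{equation*}

For a class function $\varphi$ on $\Gamma$, put $\varphi^{(k)}(g)=\varphi(g^k)$ and $\mu_e(Y,\varphi)=e\sum_{\deg v=e}\varphi(g_v)$. Take the logarithm of the Euler product, and note that passing to $\widetilde\Pi$ replaces each $\alpha$ by $p/\alpha$. For $d\geq1$ we obtain
\begin{equation}\label{nu}
\nu_{\pm d}(Y)=p^{-d/2}\sum_{e\mid d}\mu_e\bigl(Y,a_{e,d/e}^{(\pm1)}\bigr).
\end{equation}

\subsection{} The corresponding quantity for Artin $L$-functions is
\begin{equation}\label{sigma}
\sigma_d(Y,\varphi)=p^{-d/2}\sum_{e\mid d}\mu_e\bigl(Y,\varphi^{(d/e)}\bigr)\qquad(d\geq1).
\end{equation}
Let $\mathscr{D}$ be the space of formal complex combinations $\Delta$ of $\Gamma$-curves whose coefficients add up to zero. We extend $\nu_d$, $\mu_e$ and $\sigma_d$ linearly to $\mathscr{D}$.

Let $\chi_1,\dots,\chi_h$ be the irreducible characters of $\Gamma$. By Weil's Riemann hypothesis, $-\sigma_d(Y,\chi_j)$ is a sum of $d$-th powers of numbers of absolute value $1$. The only exception is a term $-p^{d/2}-p^{-d/2}$ for the trivial character, and it cancels on $\mathscr{D}$. Replacing $\chi_j$ by $\overline{\chi}_j$ conjugates these numbers, hence inverts them. So $\sigma_d(\Delta,\varphi)$ extends to a bounded exponential sum on $\mathbb{Z}$, with
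\begin{equation}\label{sym}
\sigma_{-d}(\Delta,\varphi)=\sigma_d\bigl(\Delta,\varphi^{(-1)}\bigr).
\end{equation}

M\"obius inversion of \eqref{sigma} gives $|\mu_e(\Delta,\varphi)|\leq C_\Delta\,p^{e/2}\max|\varphi|$. Now compare \eqref{nu} with \eqref{sigma} for $\varphi=a_{d,1}^{(\pm1)}$. The terms with $e=d$ agree. The others have $e\leq d/2$ and involve class functions bounded by $Dp^{\theta d}$. Using \eqref{sym}, we get
\begin{equation}\label{error}
\nu_d(\Delta)=\sigma_d(\Delta,a_{|d|,1})+O_\Delta\bigl(p^{(\theta-1/4)|d|}\bigr)\qquad(d\in\mathbb{Z},\ d\neq0).
\end{equation}

\subsection{}\label{det} Given $\Delta_0,\dots,\Delta_h\in\mathscr{D}$, form the determinant whose $i$-th row is
\begin{equation*}
\bigl(\nu_d(\Delta_i),\ \sigma_d(\Delta_i,\chi_1),\ \dots,\ \sigma_d(\Delta_i,\chi_h)\bigr).
\end{equation*}
It is an exponential sum in $d$. The last $h$ columns are bounded. Since $\theta<1/4$, \eqref{error} shows that the first column differs from a linear combination of the others by a vector tending to $0$ as $d\to\pm\infty$. So the determinant tends to $0$ in both directions, and it vanishes for every $d$.

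Now fix $d\geq1$. We have shown that the linear forms $\nu_d$, $\sigma_d(\cdot,\chi_1),\dots,\sigma_d(\cdot,\chi_h)$ on $\mathscr{D}$ are dependent. Take $\Delta=Y_{e,g}-Y_0$ from Lemma~\ref{supply}, with $e\mid d$. For a constant $b>0$ and all $\varphi$,
\begin{equation*}
\nu_d(\Delta)=b\,a_{e,d/e}(g),\qquad\sigma_d(\Delta,\varphi)=b\,\varphi(g^{d/e}).
\end{equation*}
The case $e=d$ shows that $\varphi\mapsto\sigma_d(\cdot,\varphi)$ is injective. Hence $\nu_d=\sigma_d(\cdot,\varphi)$ for some $\varphi$, and the same case gives $\varphi=a_{d,1}$. For general $e$ we obtain $a_{e,d/e}(g)=a_{d,1}(g^{d/e})$. As $M$ is arbitrary, \eqref{adams} holds at all torsion points of $\mathbb{T}$, and by continuity everywhere.

\subsection{Lemma} \emph{There are integers $m(\lambda,\beta)$, almost all zero, indexed by characters $\lambda$ of $\mathbb{T}$ and by $\beta\in\mathbb{C}^\times$, such that}
\begin{equation}\label{weights}
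a_{1,k}(c)=\sum_{\lambda,\beta}m(\lambda,\beta)\,\bigl(\beta\lambda(c)\bigr)^k\qquad(k\geq1,\ c\in\mathbb{T}).
\end{equation}

\noindent\emph{Proof.} Put $a_k=a_{1,k}$. By \eqref{adams}, $a_k$ is invariant under translation by the $k$-torsion of $\mathbb{T}$. Write $a_k(c)=\sum_{i=1}^{\kappa(c)}m_ix_i^k$, with distinct $x_i\neq0$ and integers $m_i\neq0$. Choose $c_0$ with $\kappa=\kappa(c_0)$ maximal; we may assume $\kappa>0$.

The matrix $(a_{i+j}(c))_{1\leq i,j\leq\kappa}$ has rank $\kappa(c)$, so it is invertible near $c_0$. The coefficients of $\prod_i(X-x_i)$ solve a linear system with this matrix, and the roots are simple. Hence, on a connected open neighborhood $U$ of $c_0$, the $x_i$ are $C^1$ functions of $c$ and the $m_i$ are constant.

Let $k$ be a prime so large that the $x_i(c_0)^k$ are distinct. Let $\zeta\in\mathbb{T}$ satisfy $\zeta^k=1$ and $c_0\zeta\in U$. We have $a_{kk'}(c\zeta)=a_{kk'}(c)$ for all $k'\geq1$. So the sets $\{x_i(c\zeta)^k\}$ and $\{x_i(c)^k\}$ coincide for $c$ near $c_0$. By continuity, for each $i$ there is a $j$ with $x_i(c\zeta)^k=x_j(c)^k$ near $c_0$. Thus the differential of $\log x_i$ at $c_0\zeta$ equals that of $\log x_j$ at $c_0$. The points $c_0\zeta$ are dense in $U$. So the differential of $\log x_i$, being continuous, takes finitely many values on $U$, and is constant.

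Write $c=c_0\exp(2\pi\sqrt{-1}\,y)$ with $y\in\mathbb{R}^l$ small. We have found $\lambda_i\in\mathbb{C}^l$ with $x_i(c)=x_i(c_0)e^{2\pi\sqrt{-1}\langle\lambda_i,y\rangle}$. Hence
\begin{equation*}
a_k(c)=\sum_\lambda P_\lambda(k)\,e^{2\pi\sqrt{-1}\,k\langle\lambda,y\rangle},\qquad P_\lambda(k)=\sum_{\lambda_i=\lambda}m_i\,x_i(c_0)^k.
\end{equation*}
For every large integer $k$ we may add $1/k$ to a coordinate of $y$, and this leaves $a_k$ unchanged. So $P_\lambda(k)\neq0$ forces $\lambda\in\mathbb{Z}^l$. Each $P_{\lambda_i}$ is a non-zero exponential sum, so every $\lambda_i$ is a character of $\mathbb{T}$.

This gives \eqref{weights} on $U$, with $\beta_i=x_i(c_0)/\lambda_i(c_0)$. Both sides are invariant under the $k$-torsion, and for large $k$ the corresponding translates of $U$ cover $\mathbb{T}$. So for each $c$ the two sides are exponential sums agreeing at large $k$, and they are equal. \qed

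\subsection{} The expansion \eqref{weights} is unique, so $\sum_\lambda m(\lambda,\beta)\lambda$ is invariant under $W$. It is therefore the character of a virtual representation $r_\beta$ of $\widehat G$. For $d\in\mathbb{Z}$, put $A_d=\sum_\beta\beta^d\,{\rm tr}\,r_\beta$. By \eqref{adams} and \eqref{weights}, $a_{d,1}=A_d$ for $d\geq1$, and then $a_{f,k}(c)=A_{fk}(c^k)$. This says that $E=E_R$. The bound on $a_{d,1}$ gives $r_\beta=0$ for $|\beta|>p^\theta$.

By \eqref{adams} the error term in \eqref{error} is zero, so $\nu_d(\Delta)=\sigma_d(\Delta,A_{|d|})$ for $d\neq0$. On the other hand, the exponential sums $\nu_d(\Delta)$ and $\sigma_d(\Delta,A_d)$ agree for $d\geq1$, hence for all $d$. Thus $\sigma_{-d}(\cdot,A_d-A_{-d})=0$ for $d\geq1$. By \eqref{sym} and the injectivity in \S~\ref{det}, $A_d=A_{-d}$ on $\Gamma$. As $M$ is arbitrary, $r_\beta=r_{1/\beta}$, and $R$ is admissible.

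\section{Proof of Theorem~\ref{class}: the ramified factors}

\subsection{} Put $\delta=\gamma/\gamma_R$. Both rules satisfy (iii) with the same Euler datum, so
\begin{equation*}
\prod_{v\in S}\delta(s,\Pi_v,\Psi_v)=1
\end{equation*}
in the situation of (iii). Enlarging $S$, we see that the factor at $v$ is $1$ whenever $\Pi_v$ and $\Psi_v$ are unramified.

The rule $\delta$ satisfies (ii) with some exponents $k_i'$, $N'$. We claim that they vanish. Take a $\Gamma$-curve $Y$ with no place of degree $1$; its genus is then at least $2$. Let $\Pi$ be the twist of $\Pi(Y)$ by characters $|\det|^{u_i}$ of the factors of $G$, with $u_i$ purely imaginary. Write $\Psi_v=\psi_v^{a_v}$ with $\psi_v$ unramified. The divisor of the id\`ele $a=(a_v)$ is canonical, so $|a|\neq1$. The product formula reads
\begin{equation*}
\prod_i\omega_{\Pi(Y)_i}(a)^{k_i'}\cdot|a|^{\sum_in_ik_i'u_i+N'(s-\frac12)}=1
\end{equation*}
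for all $u_i$ and $s$, and the claim follows.

So $\delta$ does not depend on $\psi$, and we write $\delta(\pi)\in\mathbb{C}(p^{-s})^\times$. For every cuspidal $\Pi$,
\begin{equation}\label{product}
\delta(\Pi_v)=1\ \text{ if $\Pi_v$ is unramified},\qquad\prod_v\delta(\Pi_v)=1.
\end{equation}
Without multiplicativity, we know nothing about $\delta$ on ramified principal series. So we need globalizations whose auxiliary component can be prescribed exactly. The following theorem, proved in \S~5, provides them.

\subsection{Theorem}\label{lg} \emph{Let $K$ be a global function field and $\omega$ a unitary character of $Z(K)\backslash Z(\mathbb{A}_K)$, unramified outside a finite set $S$, possibly empty. For $v\in S$, let $\pi_v$ be a tempered representation of $G(K_v)$ with central character $\omega_v$, and $U_v$ an open neighborhood of $\pi_v$ in the tempered dual. Then, for all but finitely many $w\notin S$ and every depth zero cuspidal representation $\tau$ of $G(K_w)$ with central character $\omega_w$, there is a cuspidal automorphic representation $\Pi$ with central character $\omega$ such that:}
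\begin{itemize}
\item[(a)] \emph{$\Pi_v\in U_v$ for $v\in S$, and $\Pi_v\simeq\pi_v$ if $\pi_v$ is in the discrete series;}
\item[(b)] \emph{$\Pi_w\simeq\tau$;}
\item[(c)] \emph{$\Pi_v$ is unramified at all other places.}
\end{itemize}

\medskip

Such $\tau$ exist for every $w\notin S$, because a faithful character of $\mathbb{F}_{q^n}^\times/\mathbb{F}_q^\times$ has $n$ distinct Galois conjugates.

\subsection{} From now on $K=\mathbb{F}_p(T)$. Every local field of characteristic $p$ is isomorphic to a completion of $K$, so by (i) it suffices to treat the fields $K_v$.

Let $C=Z(K)\backslash Z(\mathbb{A}_K)$. The map $Z(K_v)\times\prod_{u\neq v}Z(\mathcal{O}_u)\to C$ is proper, with kernel $Z(\mathbb{F}_p)$ and open image of finite index. It becomes injective when one factor $Z(\mathcal{O}_w)$ is deleted. So a unitary character $\chi$ of $Z(K_v)$ extends, for any $w\neq v$, to a unitary character of $C$ unramified outside $\{v,w\}$. If $\chi$ has finite order and is trivial on $Z(\mathbb{F}_p)$, it extends to a character of finite order unramified outside $v$.

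Every unitary $\chi$ is the central character of some discrete series of $G(K_v)$. Let $\pi$ and $\pi'$ be two of them. Extend $\chi$ to a unitary character $\omega$ of $C$, and choose $S\ni v$ and discrete series at the other places of $S$. Apply Theorem~\ref{lg} to $\pi$ and to $\pi'$, with the same $w$ and $\tau$. Then \eqref{product} gives $\delta(\pi)=\delta(\pi')$. Call this value $d_v(\chi)$.

If $\chi$ is unramified, take $\omega$ everywhere unramified. Comparing $S=\{v\}$ with $S=\emptyset$, again with the same $w$ and $\tau$, gives $d_v(\chi)=1$. Finally, any unitary $\omega$ is the central character of a cuspidal $\Pi$ whose ramified components are all in the discrete series. Hence
\begin{equation}\label{abelian}
\prod_vd_v(\omega_v)=1.
\end{equation}

\subsection{} Let $\chi$ and $\eta_v$ be characters of finite order of $Z(K_v)$, with $\eta_v$ trivial on $Z(\mathbb{F}_p)$. Extend $\eta_v$ to a character $\eta$ of $C$, of finite order and unramified outside $v$. By Chebotarev's theorem there is $w\neq v$ with $\eta_w=1$. Extend $\chi$ to a character $\omega$ unramified outside $\{v,w\}$. Comparing \eqref{abelian} for $\omega$ and $\omega\eta$ gives $d_v(\chi\eta_v)=d_v(\chi)$. So, on characters of finite order,
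\begin{equation*}
d_v(\chi)=h_v\bigl(\chi|_{Z(\mathbb{F}_p)}\bigr)
\end{equation*}
for a function $h_v$ with $h_v(1)=1$.

Let $\xi_1,\xi_2,\xi_3$ be characters of $Z(\mathbb{F}_p)$ with product $1$, and let $v_1,v_2,v_3$ be distinct places. Extend $\xi_i$ to $Z(\mathcal{O}_{v_i})$. The resulting character of $\prod_vZ(\mathcal{O}_v)$ is trivial on $Z(\mathbb{F}_p)$, so it extends to a character of $C$ of finite order. By \eqref{abelian},
\begin{equation*}
h_{v_1}(\xi_1)\,h_{v_2}(\xi_2)\,h_{v_3}(\xi_3)=1.
\end{equation*}
Taking $\xi_3=1$ shows that $h_v=h$ is independent of $v$, and that $h(\xi^{-1})=h(\xi)^{-1}$. The relation then says that $h$ is a homomorphism. Its values are roots of unity, so $h(\xi)=\xi(z)$ for some $z\in Z(\mathbb{F}_p)$. Thus $\delta(\pi)=\omega_\pi(z)$ for discrete series with central character of finite order. This proves the last assertion of Theorem~\ref{class}.

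\subsection{} Now assume (iv), which then holds for $\delta$. A discrete series $\pi$ is a limit of unramified twists of itself with central characters of finite order, so $\delta(\pi)=\omega_\pi(z)$.

Let $\pi$ be any tempered representation of $G(K_v)$, and extend $\omega_\pi$ to a unitary character $\omega$ of $C$. Theorem~\ref{lg} gives cuspidal representations $\Pi$ with central character $\omega$ and with $\Pi_v$ arbitrarily close to $\pi$, whose other components are unramified or in the discrete series. By \eqref{product},
\begin{equation*}
\delta(\Pi_v)=\prod_{u\neq v}\omega_u(z)^{-1}=\omega_\pi(z).
\end{equation*}
Letting $\Pi_v$ tend to $\pi$, we obtain \eqref{main}. \qed

\section{Proof of Theorem~\ref{lg}}

\subsection{} Put $G_S=\prod_{v\in S}G(K_v)$, $\pi=\otimes_{v\in S}\pi_v$ and $U=\prod_{v\in S}U_v$. A discrete series has only finitely many unramified twists with the same central character. So, after shrinking $U$, condition (a) amounts to $\Pi_S\in U$.

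Let $J\subset G_S$ be a compact open subgroup with $\pi^J\neq0$. Only finitely many components of the tempered dual contain a representation with $J$-fixed vectors. Their union $\mathscr{X}$ is compact. The elements of the Bernstein center \cite{Be} define an algebra of continuous functions on $\mathscr{X}$, stable under complex conjugation. It separates points, because tempered representations are generic and a generic representation is determined by its cuspidal support \cite{Ze}. By the Stone-Weierstrass theorem, there is an element $\mathfrak{z}$ of the center with
\begin{equation*}
|\mathfrak{z}(\pi)|>1,\qquad|\mathfrak{z}|\leq1\ \text{ on }\mathscr{X}\setminus U.
\end{equation*}

Let $\mathscr{C}$ be the space of right $J$-invariant functions on $G_S$ which transform by $\omega_S$ under the center and have compact support modulo the center. It is stable under $\mathfrak{z}$, acting through right translations, and dense in $L^2(G_S,\omega_S)^J$. Being tempered, $\pi$ is weakly contained in $L^2(G_S,\omega_S)$ \cite{CHH}. So the norm of $\mathfrak{z}$ on $L^2(G_S,\omega_S)^J$ is at least $|\mathfrak{z}(\pi)|$, and there is $\varphi_0\in\mathscr{C}$ with $\|\mathfrak{z}\varphi_0\|>\|\varphi_0\|$.

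\subsection{} Let $w\notin S$ and let $\tau$ be as in the theorem. Then $\tau$ is compactly induced from a representation $\lambda$ of $Z(K_w)G(\mathcal{O}_w)$, on which the center acts by $\omega_w$ and $G(\mathcal{O}_w)$ acts through a cuspidal representation of its reduction. Let $\Phi_w$ be the character of $\lambda$, extended by zero. For $u\notin S\cup\{w\}$, let $\Phi_u$ be supported on $Z(K_u)G(\mathcal{O}_u)$, with $\Phi_u(yk)=\omega_u(y)$.

For $\varphi\in\mathscr{C}$, put $\Phi=\varphi\otimes\bigotimes_{u\notin S}\Phi_u$ and
\begin{equation*}
{\rm P}\varphi(g)=\sum_{x\in Z(K)\backslash G(K)}\Phi(xg).
\end{equation*}
This function has central character $\omega$ and compact support modulo $Z(\mathbb{A}_K)G(K)$. Since $\Phi_w$ is a sum of coefficients of $\tau$, it is cuspidal and generates a $\tau$-isotypic representation of $G(K_w)$. It is fixed by $J$, and by $G(\mathcal{O}_u)$ for $u\notin S\cup\{w\}$. Also ${\rm P}(\mathfrak{z}\varphi)=\mathfrak{z}\,{\rm P}\varphi$.

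\subsection{} We claim that $\|{\rm P}\varphi\|\to\|\varphi\|$ as $\deg w\to\infty$, uniformly in $\tau$. Here $Z(K_u)\backslash Z(K_u)G(\mathcal{O}_u)$ has volume $1$ for $u\notin S$. Unfolding and Schur orthogonality give
\begin{equation*}
\|{\rm P}\varphi\|^2=\sum_x\langle\varphi(x\,\cdot),\varphi\rangle\,\frac{{\rm tr}\,\lambda(x)}{\dim\lambda}\prod_{u\notin S\cup\{w\}}\Phi_u(x),
\end{equation*}
where $x\in Z(K)\backslash G(K)$ lies in $Z(K_u)G(\mathcal{O}_u)$ for all $u\notin S$. Those $x$ for which the scalar product is non-zero form a finite set, independent of $w$ and $\tau$. The identity contributes $\|\varphi\|^2$. For almost all $w$, a fixed representative of any other $x$ lies in $G(\mathcal{O}_w)$ and has non-central reduction.

We now use Green's formula \cite{Gr}. A cuspidal character of ${\rm GL}_n(\mathbb{F}_q)$ has degree $\prod_{j=1}^{n-1}(q^j-1)$. It vanishes at $x$ unless the characteristic polynomial of $x$ is a power of an irreducible polynomial, of degree $e$ say. In that case its absolute value is at most $e\prod_{j=1}^{k-1}(q^{ej}-1)$, where $k\leq n/e$ is the dimension of an eigenspace of $x$ over $\overline{\mathbb{F}}_q$. If $x$ is not central, then $e(k-1)<n-1$, so the ratio to the degree is at most $n/(q^{n-1}-1)$. Hence $|{\rm tr}\,\lambda(x)|/\dim\lambda\leq l/(q_w-1)$ for $x\neq1$, and the claim follows.

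\subsection{} Thus $\|\mathfrak{z}\,{\rm P}\varphi_0\|>\|{\rm P}\varphi_0\|$ for almost all $w$ and all $\tau$. Decompose ${\rm P}\varphi_0$ orthogonally in the cuspidal spectrum. It must have a non-zero component in some $\Pi$ with $|\mathfrak{z}(\Pi_S)|>1$. This $\Pi$ satisfies (b) and (c). The representation $\Pi_S$ has $J$-fixed vectors and is tempered by \cite{Laf}. So it lies in $\mathscr{X}$, and hence in $U$. \qed

\section{Proof of Theorem~\ref{RS}}

\subsection{} The listed rules are distinct and satisfy (i)--(iv), by Theorem~\ref{class}. They clearly satisfy (v) and (vi). They satisfy (vii) because Rankin-Selberg $L$-functions have poles only on $\Re(s)=0$ and $\Re(s)=1$.

Conversely, let $\gamma=\omega_\pi(z)\gamma_R$ satisfy (v)--(vii), and consider the pairs $(\lambda,\beta)$ occurring in \eqref{weights}. For general $c$ the numbers $\beta\lambda(c)$ are distinct. So (vi) shows that the $m(\lambda,\beta)$ are non-negative, with sum between $1$ and $mn$. By (v), each $\lambda\in\mathbb{Z}^m\times\mathbb{Z}^n$ that occurs has coordinate sum $1$ in each factor.

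For $m\geq2$, a vector of $\mathbb{Z}^m$ with sum $1$ is not constant. It therefore has at least $m$ distinct permutations, with equality only if all its coordinates but one are equal. Hence a single $W$-orbit of pairs occurs, with multiplicity one. Its $\beta$ is $\pm1$, since $R$ is admissible. Moreover $r_\beta=r\boxtimes r'$, where
\begin{equation*}
{\rm tr}\,r(g)={\rm tr}(g^u)\det(g)^b,\qquad{\rm tr}\,r'(g)={\rm tr}(g^{u'})\det(g)^{b'},
\end{equation*}
with $u+mb=u'+nb'=1$. We take $u=1$ if $m=1$, and $u'=1$ if $n=1$. Then $u,u'\neq0$.

If $u=1$, then $r$ is the standard representation. The same holds if $u=-1$, which forces $m=2$ and $b=1$. By symmetry, it remains to derive a contradiction from $m\geq2$ and $|u|\geq2$. Note that $u$ is prime to $m$.

\subsection{} Let ${\rm Kl}$ be the Kloosterman sheaf of rank $m$ on $\mathbb{G}_m$ over $\mathbb{F}_p$, normalized to have weight $0$. We use the following facts \cite[4.1.1, 7.4.3, 11.1, 11.3]{Ka}. At $0$ it is tame and unipotent with one Jordan block. At $\infty$ it is irreducible under inertia, with all breaks equal to $1/m$. Its geometric and arithmetic monodromy groups are the same connected semisimple group $H\subset{\rm SL}_m$.

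Write $r|_H=\sum_{i\geq0}e_iV_i$, where the $V_i$ are distinct irreducible representations and $V_0$ is trivial. We also regard the $V_i$ as sheaves. We claim that
\begin{equation}\label{two}
\sum_{i\geq1}e_i^2\geq2,\qquad\sum_ie_i\,{\rm Swan}_\infty(V_i)\leq1.
\end{equation}

By the Jacobson-Morozov theorem, there is a map ${\rm SL}_2\to H$ under which the standard representation becomes ${\rm Sym}^{m-1}$. On ${\rm SL}_2$, the weights of $r$ are $u(m-1),u(m-3),\dots,-u(m-1)$, each with multiplicity one. The largest is $k=|u|(m-1)$, and $k\geq3$ because $u$ is prime to $m$. If the first inequality failed, $r|_H$ would be a true representation plus an integer multiple of $V_0$. Then the non-zero weight $k-2$ would occur in $r$, and it does not.

For the second inequality, restrict to wild inertia at $\infty$, which acts through a finite $p$-group. There $g\mapsto{\rm tr}\,{\rm Kl}(g^u)$ is the character of a true representation of dimension $m$. Indeed, if $p\nmid u$, it is a Galois conjugate of the character of ${\rm Kl}$. If $p\mid u$, then $p\nmid m$, and Clifford's theorem shows that ${\rm Kl}$ restricts to a sum of characters. In both cases the breaks of this representation are at most $1/m$, so its Swan conductor is at most $1$.

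\subsection{} Let $q$ be a large power of $p$, congruent to $1$ modulo every prime other than $p$ that divides $u'$. Put $Q=q^n$ and $j=u'+b'(1+q+\cdots+q^{n-1})$. Then $j$ is prime to $Q-1$. Indeed, $j\equiv1$ modulo the primes dividing $q-1$, and $j\equiv u'\not\equiv0$ modulo the other primes dividing $Q-1$.

Let $K=\mathbb{F}_q(T)$, $K'=\mathbb{F}_Q(T)$ and $S=\{0,\infty\}$. A character $\chi$ of $\mathbb{F}_Q^\times$ defines a Kummer character $\mathscr{L}_\chi$ over $K'$, whose conjugates over $K$ are the $\mathscr{L}_{\chi^{q^i}}$. For all but $O(Q^{1/2})$ characters $\chi$, these $n$ conjugates are distinct, so that $\rho_\chi={\rm Ind}_{K'}^K\mathscr{L}_\chi$ is irreducible. As $u'$ is prime to $n$, a comparison of characters gives
\begin{equation*}
r'\circ\rho_\chi={\rm Ind}_{K'}^K\mathscr{L}_\xi,\qquad\xi=\chi^j.
\end{equation*}

Let $\Pi$ be the cuspidal representation of $G(\mathbb{A}_K)$ attached to $({\rm Kl},\rho_\chi)$. Then $L^S(s,\Pi,E)$ is the value at $X=Q^{-s-s_\beta}$ of
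\begin{equation*}
L_\xi(X)=\prod_iL\bigl(\mathbb{G}_m/\mathbb{F}_Q,\,V_i\otimes\mathscr{L}_\xi,\,X\bigr)^{e_i}=1+B(\xi)X+\cdots.
\end{equation*}
Here $B(\xi)=\sum_{x\in\mathbb{F}_Q^\times}\xi(x)\vartheta(x)$, and $\vartheta(x)$ is the trace of Frobenius at $x$ on $\sum_ie_iV_i$.

Apart from a bounded number of $\xi$, no $V_i\otimes\mathscr{L}_\xi$ has inertia invariants at $0$ or $\infty$. For such $\xi$, Deligne's theorem \cite{D2} puts all zeros and poles of $L_\xi$ on the circle $|X|=Q^{-1/2}$. By the Grothendieck-Ogg-Shafarevich formula and \eqref{two}, the number of zeros minus the number of poles is at most $1$. By (vii) there are no poles. So $L_\xi$ is a polynomial of degree at most $1$, and $|B(\xi)|\leq Q^{1/2}$.

Since $\chi\mapsto\xi$ is a bijection, this bound holds for all but $O(Q^{1/2})$ characters $\xi$. Moreover $B(\xi)=O(Q^{1/2})$ for all $\xi\neq1$, by \cite{D2}, with a constant independent of $q$ and $\xi$. Therefore
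\begin{equation*}
\sum_{\xi\neq1}|B(\xi)|^2\leq Q^2+O(Q^{3/2}).
\end{equation*}

On the other hand, the $V_i$ are geometrically irreducible and pairwise non-isomorphic. So \cite{D2} gives $B(1)=e_0Q+O(Q^{1/2})$ and $\sum_x|\vartheta(x)|^2=Q\sum_{i\geq0}e_i^2+O(Q^{1/2})$. By Parseval's identity,
\begin{equation*}
\sum_{\xi\neq1}|B(\xi)|^2=Q^2\sum_{i\geq1}e_i^2+O(Q^{3/2}).
\end{equation*}
For large $q$ this contradicts \eqref{two}. Hence $r$ and $r'$ are the standard representations, and $\gamma$ is one of the listed rules. \qed

\end{document}
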